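# Pseudo-simple heteroclinic cycles in $\mathbb R^n$ and the groups admitting them in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, valid in every dimension, for a finite group $\Gamma\subset O(n)$ to admit pseudo-simple heteroclinic cycles. We use it to decide the question for all finite reflection groups and for all finite subgroups of $O(4)$. The answer for $O(4)$ corrects the list of Chossat, Lohse and Podvigina, which omits infinitely many groups that admit such cycles and contains infinitely many that do not. Finally, we drop all restrictions on the connections and characterize the finite subgroups of $O(4)$ that admit a robust heteroclinic cycle of any type.

*Keywords:* equivariant dynamics, heteroclinic cycle, reflection group, wallpaper group

*Mathematics Subject Classification:* 34C14, 34C37, 37C29, 37C80

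## 1 Introduction

In a system with symmetry, a cyclic chain of saddles and connecting trajectories can survive all small symmetric perturbations. This happens when each connection runs from a saddle to a sink inside a fixed-point subspace [7]. We consider smooth systems
$$\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\quad\text{for all }x\in\mathbb R^n,\ \gamma\in\Gamma,\tag{1}$$
with $\Gamma\subset O(n)$ finite, and ask which groups allow such robust heteroclinic cycles.

Most is known about cycles whose connections lie in planes [8]. Podvigina and Chossat [11] divided them into *simple* and *pseudo-simple* ones and classified the groups for simple cycles in $\mathbb R^4$. Homoclinic cycles were treated in [1, 10, 14]. Podvigina and Lohse [12] studied simple networks by means of a graph of isotropy semiaxes and planes.

Pseudo-simple cycles were taken up by Chossat, Lohse and Podvigina [2]. They gave necessary conditions and, separately, sufficient conditions on $\Gamma\subset O(4)$, and stated a sufficient condition in $\mathbb R^n$ for groups containing $-\mathrm{Id}$. Their main result is a list of subgroups of $O(4)$. They left open both higher dimensions and the remaining types of robust cycles in $\mathbb R^4$.

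Our first aim is a single criterion that is necessary and sufficient for every $n$ and every $\Gamma$. It uses a coloured refinement of the graph in [12]. Our second aim is to determine the admissible subgroups of $O(4)$. Both classification theorems of [2] turn out to need correction, so we derive the list independently of them. We use the geometric description of four-dimensional point groups by Rastanawi and Rote [13], and the fibred description of singular sets known from spherical orbifolds [4, 9].

Section 2 contains definitions and geometric lemmas. In section 3 we prove the criterion (theorem 1) and apply it to reflection groups (theorem 2). Section 4 lists the subgroups of $O(4)$ (theorems 3 and 4), and section 5 compares the list with that of [2]. Section 6 treats arbitrary robust cycles in $\mathbb R^4$ (theorem 5). Section 7 concludes.

## 2 Background

### 2.1 Pseudo-simple heteroclinic cycles

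We write $\Gamma_x$ for the isotropy group of $x$. Let $\xi_1,\dots,\xi_M$ be hyperbolic equilibria of (1), and let $\kappa_j$ be a trajectory from $\xi_j$ to $\xi_{j+1}$, with indices taken modulo $M$. This cycle is *robust* if there are subgroups $\Sigma_j\subset\Gamma$ such that $\kappa_j\subset P_j=\operatorname{Fix}\Sigma_j$ and $\xi_{j+1}$ is a sink in $P_j$. Except in section 6 we assume:

- **(H1)** each $P_j$ is a plane, $L_j=P_{j-1}\cap P_j$ is a line, and $\xi_j\ne0$;
- **(H2)** the $\Gamma$-orbit of the cycle meets each component of $L_j\setminus\{0\}$ at most once.

Condition (H2) is imposed on the group orbit, as in condition C6\* of [2] and in the graphs of [12]. Put $\Delta_j=\Gamma_{\xi_j}$. Let $V_j$ and $W_j$ be the orthogonal complements of $L_j$ in $P_{j-1}$ and $P_j$.

**Definition 1.** Such a cycle is *pseudo-simple* if, for some $j$, $V_j$ or $W_j$ lies in a $\Delta_j$-isotypic component of dimension at least two. Otherwise it is *simple*. The group $\Gamma$ *admits* cycles of a given type if all fields in some nonempty open set of smooth equivariant vector fields have one.

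For $n=4$ these are the definitions of [2, 11].

### 2.2 The coloured graph of a group

A unit vector $v$ is a *vertex* if $\dim\operatorname{Fix}\Gamma_v=1$. The unit vectors $x$ with $\dim\operatorname{Fix}\Gamma_x=2$ form great circles and open arcs of great circles. We call these arcs *edges*. The ends of an edge are vertices, and isotropy is constant along it.

**Lemma 1.** (i) An element of $\Gamma$ that maps an edge to itself fixes it pointwise.

(ii) Let an edge leave the vertex $v$ in the direction $u\perp v$. Then $u$ lies in a single $\Gamma_v$-isotypic component of $v^\perp$. This component is irreducible, and every linear map commuting with $\Gamma_v$ is a scalar on it.

**Proof:** (i) Otherwise the element reverses the edge, whose midpoint is then a vertex.

(ii) Let $\Sigma$ be the isotropy group of the edge. Its fixed space in $v^\perp$ is $\mathbb Ru$. In a decomposition of $v^\perp$ into irreducible summands, exactly one summand therefore has nonzero $\Sigma$-fixed vectors. No other summand can be isomorphic to it. A commuting map preserves $\mathbb Ru$, and the corresponding eigenspace is $\Gamma_v$-invariant. **QED**

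We call this component the *colour* of the edge at $v$. By (i), the orbits of vertices and edges form a finite graph $\mathcal G(\Gamma)$, possibly with loops and multiple edges. Each half-edge of this graph has a colour.

**Definition 2.** A cycle in $\mathcal G(\Gamma)$, without repeated vertices or edges and possibly a loop, is *proper* if its two half-edges at each vertex have different colours. It is *wide* if, in addition, one of these colours has dimension at least two.

A vertex with at least two colours is a *corner*. All vertices of a proper cycle are corners.

### 2.3 Quaternions and subgroups of $O(4)$

For subgroups of $O(3)$ we use Schoenflies notation. The groups $T,O,I$ are called *polyhedral*, and $V$ is the Klein four-subgroup of $T$.

Elements of $SO(4)$ are maps $(l;r):q\mapsto lqr^{-1}$ with unit quaternions $l,r$. A bar denotes the image in $SO(3)$. A nontrivial element $(l;r)$ fixes a plane exactly when $\operatorname{Re}l=\operatorname{Re}r$. The plane is $\{q:lq=qr\}$, and the order of the rotation is that of $\bar l$ and of $\bar r$.

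Let $\Gamma^+=\Gamma\cap SO(4)$. Let $\bar\Gamma$ be its image in $SO(3)\times SO(3)$, and let $\bar L,\bar R$ be the two projections of $\bar\Gamma$. The isotropy group in $\Gamma^+$ of a nonzero vector embeds in both $\bar L$ and $\bar R$. For individual groups we use Du Val's notation [5], as in [2].

Following [13], we call $\Gamma$ *tubical* if $\Gamma\subset SO(4)$ and exactly one of $\bar L,\bar R$ is polyhedral. We call it *toroidal* if it preserves an unordered pair of orthogonal planes.

For a toroidal group, take these planes as the axes of $\mathbb C^2$ and write unit vectors as
$$(z_1,z_2)=(e^{2\pi ix}\cos t,\ e^{2\pi iy}\sin t),\qquad 0\le t\le\pi/2 .$$
The circles $K_1=\{z_2=0\}$ and $K_2=\{z_1=0\}$ are the *cores*. The arcs with constant $(x,y)$ are the *meridians*.

The action on the torus $t=\pi/4$ lifts to a wallpaper group $G\supset\mathbb Z^2$ of the $(x,y)$-plane, with $G/\mathbb Z^2=\Gamma$. Its point group consists of symmetries of the unit square. Conversely, every such $G$ defines a toroidal group.

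The linear parts $\pm(x,y)$ and $\pm(y,x)$ give elements of $SO(4)$. The other four reverse orientation. Accordingly the types pmm, pmg, pgg and cmm occur in two positions, *diagonal* and *parallel* to the coordinate axes.

Let $\Lambda\supset\mathbb Z^2$ be the translation lattice of $G$. Define integers $p_1,p_2,h$ by
$$\Lambda\cap(0\times\mathbb R)=0\times\tfrac1{p_1}\mathbb Z,\qquad \Lambda\cap(\mathbb R\times0)=\tfrac1{p_2}\mathbb Z\times0,\qquad [\Lambda:\mathbb Z^2]=hp_1p_2 .$$
Thus $p_i$ is the order of the group of rotations about $K_i$. If $\Gamma$ interchanges the cores, we write $p=p_1=p_2$.

### 2.4 Lemmas

In this subsection $n=4$. A corner is called *special* if it has a two-dimensional colour.

**Lemma 2.** A vertex $v$ is a corner if and only if $\Gamma_v$ acts on $v^\perp$ as $D_k$, $D_{kh}$ or $D_{kd}$ with $k\ge2$. For $D_2$ and $D_{2h}$ there are three half-edges in $\mathcal G(\Gamma)$, with distinct one-dimensional colours. All other corners are special. Their two colours are the main axis and the plane orthogonal to it.

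**Proof:** The isotropy group of an edge acts on the orthogonal plane without nonzero fixed vectors, so it contains a nontrivial rotation. Hence the edges at $v$ point exactly along the rotation axes of $\Gamma_v$. Two colours occur exactly when $\Gamma_v$ is reducible and has at least two rotation axes. The claim now follows from the list of finite subgroups of $O(3)$. **QED**

So a proper cycle is wide exactly when it passes through a special corner. It then contains the *main edge* of that corner, the one along the main axis. Note that $D_{2d}$ is special, although all its nontrivial rotations have order two.

**Lemma 3** (compare [13]). If $\Gamma$ is neither toroidal nor tubical, then $\bar L$ and $\bar R$ are both polyhedral.

**Proof:** An orientation-reversing element interchanges the two factors, so $\bar L\cong\bar R$ if $\Gamma\ne\Gamma^+$. It remains to show that $\Gamma$ is toroidal if neither factor is polyhedral.

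Pairs of orthogonal planes $\{q:aq=\pm qb\}$ correspond to pairs of axes $(\mathbb Ra,\mathbb Rb)$ in $\mathbb R^3$. Both factors have invariant axes, which settles the case $\Gamma=\Gamma^+$. Let $\Gamma\neq\Gamma^+$. If the factors are trivial, $\Gamma$ is abelian and hence toroidal. Otherwise each factor has one or three invariant rotation axes. Then $\Gamma/\Gamma^+\cong\mathbb Z_2$ permutes an odd number of pairs and fixes one. **QED**

**Lemma 4.** If $\Gamma$ is neither toroidal nor tubical, then $\mathcal G(\Gamma)$ has no wide cycle.

**Proof:** Suppose there is one. Choose a special corner $v$ on it with $k$ maximal. Let $e$ be a main edge at $v$, let $v'$ be its other end, and let $C$ be the great circle containing $e$.

If $k\ge3$, then $e$ is a main edge at $v'$ as well. If $k=2$, the rotations in $\Gamma_{v'}$ form $D_2$. In both cases $\Gamma_v$ and $\Gamma_{v'}$ contain half-turns reversing $C$. Under the group generated by these, the images of the closure of $e$ cover $C$. Hence

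$(*)$ *the isotropy group of every point of $C$ is conjugate to a subgroup of $\Gamma_v$ or of $\Gamma_{v'}$.*

*Case $k\ge3$.* By lemma 3, each of $\bar L,\bar R$ is $O$ or $I$, so $k\le5$. Let $(l;r)$ be a rotation of order $k$ about $C$. We shall find a polyhedral group $H\subset\bar R$ containing $\bar r$, and $\bar q\in SO(3)$, such that
$$\bar q\,\bar r\,\bar q^{-1}=\bar l,\qquad (\bar q\,y\,\bar q^{-1},y)\in\bar\Gamma\quad\text{for all }y\in H.\tag2$$
Since $\operatorname{Re}l=\operatorname{Re}r\ne0$, a lift $q$ of $\bar q$ then satisfies $lq=qr$, so $q\in C$. The elements of $\Gamma^+$ lying over (2) map $q$ to $\pm q$. Therefore $\Gamma_q$ contains a tetrahedral group, contradicting $(*)$.

By Goursat's lemma, $\bar\Gamma$ is given by an isomorphism $\bar L/N_L\cong\bar R/N_R$. Here the normal subgroups $N_L,N_R$ are both trivial or both nontrivial.

- Let $k=3$, and let $H$ be a tetrahedral subgroup containing $\bar r$. Every isomorphism between tetrahedral groups is conjugation by a rotation. This gives (2) if $N_L,N_R$ are trivial. Otherwise they contain the Klein subgroups of all tetrahedral subgroups. Choose $\bar q$ conjugating $\bar r$ to $\bar l$ and $H$ into $\bar L$. The pairs in (2) are then generated by $(\bar l,\bar r)$ and elements of $N_L\times N_R$.
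- Let $k=4$. All automorphisms of quotients of $O$ are inner. After conjugation, therefore, $\bar\Gamma=\{(y',y)\in O\times O:y'\equiv y \bmod N\}$ with $N\in\{1,V,T,O\}$. Two quarter-turns congruent modulo $N$ are conjugate by some $\bar q\in N$. Indeed, for $N=V$ they are equal or inverse, and $T$ permutes all six quarter-turns transitively. Take $H=O$.
- Let $k=5$. After conjugation, $\bar\Gamma$ is $I\times I$ or the graph of an automorphism of $I$. The rotations $\bar l,\bar r$ have the same angle, so they are conjugate in $I$. In the second case the automorphism is thus inner, because outer automorphisms interchange the two classes of order five. In both cases take $H=I$.

*Case $k=2$.* Now $\Gamma_v$ is $D_{2d}$, and $C$ is the intersection of two mirrors of $\Gamma$. By $(*)$, the isotropy groups along $C$ are 2-groups without rotations of order greater than two.

Suppose $\Gamma$ preserves a line $\mathbb Rw$, with $|w|=1$. As $\Gamma$ is not toroidal, it is irreducible on $w^\perp$. So $3$ divides $|\Gamma|$, and hence $|\Gamma_w|$. Thus $w\ne\pm v$, and some element of $\Gamma_v$ reverses $w$. It follows that $\mathbb Rw$ is an invariant line in $v^\perp$, which must be the main axis. Then $w\in C$, a contradiction.

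Suppose there is no invariant line. The reflections in $\Gamma$ generate a nontrivial normal subgroup. The group $\Gamma$ preserves its fixed space and permutes its irreducible summands. Since $\Gamma$ is not toroidal, only two possibilities remain.

- The subgroup consists of all sign changes of four coordinates, and $\Gamma$ induces all even permutations of the axes. Then $C$ contains a coordinate vector, whose isotropy group has order divisible by $3$.
- The subgroup is irreducible of rank four. Then $C$ contains an edge of a chamber. The ends of this edge are fixed by the parabolic subgroups obtained by deleting a node $s$, respectively a node $s'\ne s$, from the Coxeter diagram. The diagram has three bonds, and at most one contains both nodes. So one end is fixed by a rotation of order at least three.

Both contradict $(*)$. **QED**

Now let $\Gamma$ be toroidal. Its rotations about planes are of three kinds:

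- translations fixing a core;
- half-turns of the $(x,y)$-plane, which fix the meridians over their centres;
- reflections in diagonal mirrors of $G$, which fix these mirrors on the torus $t=\pi/4$.

A corner has a non-cyclic rotation group, so corners exist only if $G$ contains half-turns. Assume that it does. Let $\Gamma_f$ be the subgroup of elements with linear part $\pm(x,y)$.

The centres form a coset of $\frac12\Lambda$. Their four classes modulo $\Lambda$ form an affine plane $Z$ over $\mathbb Z_2$. The ends on $K_1$ of their meridians belong alternately to two $\Gamma_f$-orbits $a_0,a_1$. Likewise we obtain $b_0,b_1$ on $K_2$. The meridian over $c\in Z$ joins $a_{f_1(c)}$ to $b_{f_2(c)}$, where $f_1,f_2:Z\to\mathbb Z_2$ are non-constant affine functions. At a point of $a_i$ there end $2p_1$ meridians, belonging alternately to the two classes in $f_1^{-1}(i)$. The same holds on $K_2$.

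**Lemma 5.** (i) The linear parts of $f_1$ and $f_2$ coincide if and only if $h$ is even.

(ii) The corners are the $a_i$ if $p_1\ge2$, the $b_i$ if $p_2\ge2$, and the midpoints of meridians at which two diagonal mirrors cross. At each corner, the meridians differ in colour from the core or the mirrors.

(iii) Unless $G$ is of type p4m, every wide cycle contains an edge on a core.

**Proof:** (i) The two coordinate projections of $\Lambda$ are $\frac1{hp_2}\mathbb Z$ and $\frac1{hp_1}\mathbb Z$. On $\Lambda/2\Lambda$ the linear parts are therefore $hp_2x$ and $hp_1y$ modulo $2$. The kernel of the first is generated by $(0,1/p_1)$, where the second takes the value $h$.

(ii) By the list of rotations, these are the points with non-cyclic rotation group. At a point of a core, the tangent to the core is an invariant line. At a midpoint, the tangent to the meridian is one. This gives the claim on colours.

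(iii) At a special corner on a core, this invariant line is the main axis. A midpoint is special only if its stabilizer in $G$ is the full group of the square, which requires type p4m. **QED**

## 3 Construction of equivariant systems and the criterion

Here $n$ is arbitrary. The following construction uses cut-off functions in place of the explicit formulae of [2].

**Lemma 6.** Let $\xi_1,\dots,\xi_m$ lie in distinct $\Gamma$-orbits, and let $\xi_{m+1}=\gamma\xi_1$ with $\gamma\in\Gamma$. Let $A_j$ be symmetric matrices with eigenvalues $\pm1$ commuting with $\Gamma_{\xi_j}$, and put $A_{m+1}=\gamma A_1\gamma^{-1}$. Let $\kappa_j$ be smooth embedded open arcs from $\xi_j$ to $\xi_{j+1}$ such that:

- (a) $\kappa_j$ begins with a straight segment along a $(+1)$-eigenvector of $A_j$, and ends with a straight segment;
- (b) the $\Gamma$-images of the arcs avoid those of the $\xi_j$, and any two are disjoint or coincide as oriented arcs;
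- (c) all points of $\kappa_j$ have the same isotropy group $\Sigma_j$, and $A_{j+1}=-\mathrm{Id}$ on $\operatorname{Fix}\Sigma_j$.

Then the arcs and their images under powers of $\gamma$ form a robust cycle of a smooth equivariant field. The cycle persists under $C^1$-small equivariant perturbations.

**Proof:** Call a smooth field *adapted* if, for all $\sigma\in\Gamma$ and all $j$, it equals $\sigma A_j\sigma^{-1}(x-\sigma\xi_j)$ near $\sigma\xi_j$ and is a positive multiple of the unit tangent along $\sigma\kappa_j$. By (a)–(c) these requirements can be met near each point. A partition of unity then gives an adapted field on $\mathbb R^n$. Adapted fields form a convex $\Gamma$-invariant set, so averaging over $\Gamma$ gives an equivariant one.

For this field the $\kappa_j$ are trajectories, and $\xi_{j+1}$ is a sink in $\operatorname{Fix}\Sigma_j$. The cycle closes because $\gamma$ has finite order. Under perturbation the equilibria persist with the same isotropy, and their local unstable manifolds vary continuously. The basin of a sink in the invariant space $\operatorname{Fix}\Sigma_j$ is open, so the connections persist. **QED**

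**Theorem 1.** A finite group $\Gamma\subset O(n)$ admits pseudo-simple heteroclinic cycles if and only if $\mathcal G(\Gamma)$ contains a wide cycle. It admits simple cycles if and only if $\mathcal G(\Gamma)$ contains a proper cycle that is not wide.

Necessary and sufficient conditions for simple cycles, in a different form, are due to [11].

**Proof:** *Necessity.* Take a cycle satisfying (H1) and (H2). Since $\Delta_j$ contains $\Sigma_{j-1}$ and $\Sigma_j$, the vector $v_j=\xi_j/|\xi_j|$ is a vertex.

If $\kappa_j$ met a one-dimensional fixed-point subspace, it would lie in it, and this line would be $L_j$. That is impossible, because $\xi_j$ is a sink in $P_{j-1}\supset L_j$. So $\kappa_j$ lies in the open sector over an edge $e_j\subset P_j$. The equilibria $\xi_j$ and $\xi_{j+1}$ are distinct, since only the second is a sink in $P_j$. By (H2) they lie on different sides of the sector. Thus $e_j$ joins $v_j$ to $v_{j+1}$.

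The matrix $df(\xi_j)$ commutes with $\Delta_j$. By lemma 1 it is a negative scalar on the colour containing $V_j$, and a positive scalar on the colour containing $W_j$. By (H2), equilibria over the same vertex of $\mathcal G(\Gamma)$ are symmetric images of each other. Hence each colour receives at most one sign.

The $e_j$ therefore form a closed directed walk that enters vertices in negative colours and leaves them in positive ones. Every edge of this walk lies on a directed cycle without repeated vertices, and any such cycle is proper. If the heteroclinic cycle is pseudo-simple, one of these cycles is wide. If it is simple, none is.

*Sufficiency.* Lift a proper cycle to a path with edges $e_1,\dots,e_m$ and vertices $\xi_1,\dots,\xi_m,\xi_{m+1}=\gamma\xi_1$. Let $A_j$ be $+\mathrm{Id}$ on the colour of $e_j$ at $\xi_j$, and $-\mathrm{Id}$ on its orthogonal complement. In the sector over $e_j$ choose an arc $\kappa_j$ whose end segments are tangent to the ends of $e_j$.

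Then (a) holds, and (b) follows from lemma 1(i). Condition (c) holds because distinct colours are orthogonal. So lemma 6 applies.

Consecutive planes are distinct, which gives (H1). The connections avoid all axes, and the $\xi_j$ lie on inequivalent semiaxes, which gives (H2). Both properties persist under perturbation. The heteroclinic cycle is pseudo-simple exactly when the proper cycle is wide. **QED**

**Theorem 2.** A finite reflection group $\Gamma\subset O(n)$ admits pseudo-simple heteroclinic cycles if and only if $\dim\operatorname{Fix}\Gamma\le1$ and $\mathbb R^n$ is the sum of

- at least three irreducible summands, not all of them lines, or
- exactly two irreducible summands, neither of them a line.

An irreducible reflection group admits neither simple nor pseudo-simple cycles.

**Proof:** We use the standard facts on chambers and parabolic subgroups [6, chapter 1]. If $\dim\operatorname{Fix}\Gamma\ge2$, there are no vertices.

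If $\dim\operatorname{Fix}\Gamma=1$, there are two vertices. The edges are half-circles through the extreme rays of chambers in $(\operatorname{Fix}\Gamma)^\perp$. Each edge has the same colour at both ends, and the colours are the nontrivial irreducible summands. Any two colours give a proper cycle, and the claim follows.

Let $\operatorname{Fix}\Gamma=0$. A closed chamber is a fundamental domain, so $\mathcal G(\Gamma)$ is the complete graph on the nodes of the Coxeter diagram $\mathcal D$. The colour of the edge $ss'$ at $s$ corresponds to the component of $\mathcal D\setminus\{s\}$ containing $s'$. Its dimension is the number of nodes in that component.

No proper cycle lies within one component of $\mathcal D$. That component is a tree, and the shortest paths between successive nodes of the cycle would combine into a closed walk without backtracking. If $\mathcal D$ has two components and one is a single node, that node is not a corner. Again there is no proper cycle.

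If there are two components with at least two nodes each, two nodes from each give a wide quadrilateral. If there are at least three components, nodes from three different ones give a proper triangle. It can be chosen wide unless all components are single nodes, and in that case all colours are lines. **QED**

## 4 List of groups

By theorem 1 and lemma 4, only tubical and toroidal groups need to be examined. A toroidal group may preserve several pairs of planes. The proofs show that any of these pairs can be used to test it.

### 4.1 The groups $\Gamma$ in $SO(4)$

For the diagonal types pmg and pgg, the lattice has a basis
$$u=(1,1)/\mu,\qquad w=(1,-1)/\nu$$
with positive even integers $\mu,\nu$. For pmg we may assume, after conjugation in $O(4)$, that the mirrors are parallel to $u$. Put $g=\gcd(\mu,\nu)$.

**Theorem 3.** A finite group $\Gamma\subset SO(4)$ admits pseudo-simple heteroclinic cycles if and only if it is conjugate in $O(4)$ to a group in table 1.

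| Group | Condition |
|---|---|
| $(\mathbb D_K\vert\mathbb D_K;\mathbb O\vert\mathbb O)$ | $3\mid K$ or $4\mid K$ |
| $(\mathbb D_K\vert\mathbb Z_{2K};\mathbb O\vert\mathbb T)$ | $3\mid K$ |
| $(\mathbb D_{2K}\vert\mathbb D_K;\mathbb O\vert\mathbb T)$ | $3\mid K$ or $K\equiv2 \pmod 4$ |
| $(\mathbb D_{3K}\vert\mathbb Z_{2K};\mathbb O\vert\mathbb V)$ | $3\nmid K$ |
| $(\mathbb D_K\vert\mathbb D_K;\mathbb I\vert\mathbb I)$ | $3\mid K$ or $5\mid K$ |
| toroidal, p2 | $\max(p_1,p_2)\ge3$, and either $\min(p_1,p_2)\ge2$ or $h$ odd |
| toroidal, diagonal pmm | $p\ge3$ |
| toroidal, diagonal cmm | $p\ge3$ and $h$ odd |
| toroidal, diagonal pmg | $p\ge3$ and $\mu/g$ odd |
| toroidal, diagonal pgg | $p\ge3$ and $(\mu+\nu)/g$ odd |

*Table 1: Subgroups of $SO(4)$ admitting pseudo-simple cycles.*

**Proof:** In $SO(4)$ a special corner has isotropy $D_k$ with $k\ge3$. We proceed in four steps.

**Step [i]. Tubical groups: necessity.** After conjugation in $O(4)$, $\bar R$ is the polyhedral factor. Both factors contain $D_k$, so $\bar L$ is dihedral and $\bar R$ is $O$ or $I$. By the classification in [3, 5], the tubical groups with this property are the five families in the table.

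The group must also contain a pair $(l;r)$ with $\operatorname{Re}l=\operatorname{Re}r\notin\{0,\pm1\}$. Then $l$ lies in the cyclic part of the left group, whose axis we denote by $\mathbf k$. After taking powers and changing signs, we may assume $l=e^{\mathbf k\pi/k}$, with one of the following:

- $k=3$, and $r$ in a tetrahedral subgroup but not in its subgroup $\mathbb V$;
- $k=4$ and $r\in\mathbb O\setminus\mathbb T$;
- $k=5$ and $r\in\mathbb I$.

The conditions in the table say exactly that such a pair lies in $\Gamma$. In the first and fifth rows, all pairs are allowed. In the second and fourth rows, $\mathbb O\setminus\mathbb T$ is paired only with quaternions of real part zero, so $k=3$. The fourth row then requires $e^{\mathbf k\pi/3}\notin\mathbb Z_{2K}$. In the third row we need $e^{\mathbf k\pi/3}\in\mathbb D_K$ or $e^{\mathbf k\pi/4}\in\mathbb D_{2K}\setminus\mathbb D_K$.

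**Step [ii]. Tubical groups: sufficiency.** The group preserves the Hopf fibration $q\mapsto q^{-1}\mathbf kq$. If $l^{-1}\mathbf kl=\varepsilon\mathbf k$, then $(l;r)$ acts on the base as $\varepsilon\bar r$, and it reverses the fibres exactly when $\varepsilon=-1$. The induced group $B$ is $O_h$, $T_d$ or $I_h$. It is generated by reflections in the sides of a triangle with apexes $x_1,x_2,x_3$ and angles $\pi/d_i$. In some order, the $d_i$ are $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

The kernel $N$ of $\Gamma\to B$ rotates the fibres and acts freely. We may therefore study the action of $B$ on the circle bundle $S^3/N$. A reflection in $B$ fixes two points in each fibre over its mirror. So in $S^3/\Gamma$ there are two singular arcs over each side of the triangle.

Let $k_i$ be the order of the group fixing the fibre over $x_i$ pointwise. It divides $d_i$. The two reflections at $x_i$ generate a dihedral group of order $2d_i/k_i$ on this fibre. The quotient of the fibre is an interval $J_i$, and two arcs arrive at each of its ends. There are two cases.

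- If $d_i/k_i$ is odd, the two fixed points of either reflection are inequivalent. Each end of $J_i$ receives one arc from each adjacent side. We call $x_i$ *passing*.
- If $d_i/k_i$ is even, these fixed points are equivalent. Each end receives both arcs from one side. We call $x_i$ *turning*.

If $k_i=1$, the two arcs at an end belong to one edge. If $k_i\ge2$, then $J_i$ is an edge and its ends are corners of type $D_{k_i}$. If $k_i\ge3$, then $J_i$ is their main edge. Moreover $k_i=d_i$ in this case, so $x_i$ is passing.

The rotation from step [i] fixes a fibre over an apex, say $x_1$, so $k_1\ge3$. Suppose another apex $x_i$ is turning. Then $k_i\le2$, and $J_1$ forms a wide cycle with the two arcs over the side $x_1x_i$.

Otherwise all apexes are passing. Let $d_2=2$, so that $k_2=2$. Start at one end of $J_1$ and follow the arcs around the triangle, first to $x_3$ and then to $x_2$. At $x_3$ cross $J_3$ if $k_3\ge3$, and go straight on if $k_3=1$; no other value occurs. At $x_2$ both crossing $J_2$ and going straight on change the colour. One of these choices leads to the other end of $J_1$. Adding $J_1$ gives a wide cycle.

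**Step [iii]. Type p2.** A special corner requires $\max(p_1,p_2)\ge3$, say $p_1\ge3$.

Let $p_2\ge2$. Choose $c,c'\in Z$ at which both $f_1$ and $f_2$ take different values. Their meridians and the two core edges form a wide quadrilateral.

Let $p_2=1$. The only vertices are $a_0$ and $a_1$. The two meridians in each fibre of $f_2$ combine into one edge. By lemma 5(i), these two edges join $a_0$ to $a_1$ if $h$ is odd, and they are loops if $h$ is even. So the core edge lies on a proper cycle exactly when $h$ is odd.

**Step [iv]. Diagonal types.** We include type p4 here, for later use. In all these cases $\Gamma$ contains no reflection of $\mathbb R^4$, so $p\ge3$ is necessary. The subgroup $\Gamma_f$ has index two. The other elements interchange the cores and induce a permutation $\tau$ of $Z$ with $\tau^2=\mathrm{id}$. The functions $f_1\circ\tau$ and $f_2$ differ by a constant.

The graph has exactly one core edge $a_0a_1$. If $\tau c\ne c$, the meridian over $c$ gives an edge from $a_{f_1(c)}$ to $a_{f_1(\tau c)}$. If $\tau c=c$, its midpoint is a vertex $v_c$, joined to $a_{f_1(c)}$. All remaining edges lie on mirrors and join vertices $v_c$. For the diagonal types, each $v_c$ has isotropy $D_2$. For p4, it has a single half-edge.

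Hence a wide cycle exists exactly when $a_0$ and $a_1$ are joined by a path avoiding the core edge.

For pmm, $\tau=\mathrm{id}$. The mirrors join the four $v_c$ in a quadrilateral, so such a path exists.

For the other types, a path exists exactly when $f_1\circ\tau\ne f_1$. Indeed, if $f_1(\tau c)\neq f_1(c)$, the meridian over $c$ is one. Suppose instead that $f_1\circ\tau=f_1$. The meridians over classes moved by $\tau$ are then loops. There are either no fixed classes or two, and two fixed classes have the same value of $f_1$, because the other two do. So there is no path.

For cmm and p4, $\tau$ has fixed points. Hence $f_1\circ\tau=f_1$ exactly when the linear parts agree. By lemma 5(i), this means that $h$ is even.

For pmg, $\tau$ is the translation by $w/2$. For pgg, it is the translation by $(u+w)/2$. The first projection of $\Lambda$ is generated by $g/(\mu\nu)$. So these translations change $f_1$ by $\mu/g$ and by $(\mu+\nu)/g$, respectively. **QED**

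### 4.2 The groups $\Gamma$ in $O(4)$ but not in $SO(4)$

**Theorem 4.** A finite group $\Gamma\subset O(4)$ with $\Gamma\not\subset SO(4)$ admits pseudo-simple heteroclinic cycles if and only if it is conjugate to a toroidal group in table 2.

| Type of $G$ | Condition |
|---|---|
| parallel pmm | $\max(p_1,p_2)\ge3$ |
| parallel cmm | $\min(p_1,p_2)\ge2$ |
| parallel pmg, mirrors along the $x$-axis | $p_1\ge2$ and $p_2\le2$ |
| p4 | $p\ge3$ and $h$ odd |
| p4m | no condition |

*Table 2: The remaining subgroups of $O(4)$ admitting pseudo-simple cycles.*

**Proof:** The group must be toroidal, and $G$ must contain half-turns. So $G$ is of type p4, p4m or p4g, or of a parallel type. Type p4 was treated in step [iv].

In the other cases $G$ contains an element $(x,y)\mapsto(x+\alpha,\beta-y)$. Together with $\Gamma_f$ it generates the subgroup $\Gamma_0$ preserving each core. Let $\Lambda_1$ be the first projection of $\Lambda$, so that $2\alpha\in\Lambda_1$.

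- If $\alpha\in\Lambda_1$, then $G$ has a mirror along the $x$-axis, and $\Gamma_0$ acts on $K_1$ as $\Gamma_f$ does. For $p_1\ge2$, the core edge joins the inequivalent corners $a_0,a_1$. Such a corner has type $D_{p_1h}$ if its meridians lie on mirrors, and type $D_{p_1d}$ otherwise.
- If $\alpha\notin\Lambda_1$, there is no such mirror, and the element interchanges $a_0$ and $a_1$. Composed with a half-turn, it reverses $K_1$ about a point midway between them. For $p_1\geq2$ this point is a vertex but not a corner. So no proper cycle runs along $K_1$.

The same holds for $K_2$. By lemma 5(iii), this excludes pgg, and also p4g when its mirrors are diagonal.

*Type pmm.* Here $\Gamma$ is the product of two planar reflection groups of orders $2p_1$ and $2p_2$. The condition follows from theorem 2.

*Type cmm.* With the origin at a crossing of mirrors, $\Lambda$ is generated by $(1/p_2,0)$, $(0,1/p_1)$ and half their sum. The two classes of centres on mirrors give meridians from $a_0$ to $b_0$. The two classes off the mirrors give meridians from $a_1$ to $b_1$.

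If $p_1,p_2\ge2$, the quadrilateral $a_0a_1b_1b_0$ is proper. It is wide because $a_1$ has type $D_{p_1d}$.

If $p_2=1$, then $K_2$ contains no edge. The point $b_1$ is not a corner. It is a vertex, because the reflection fixing $K_2$ does not fix the meridians at $b_1$. A proper cycle through $a_1$ would have to follow a meridian to $b_1$, so there is none. Hence no core edge can be used. The case $p_1=1$ is symmetric.

*Type pmg.* We may assume that the mirrors run along the $x$-axis. Only $K_1$ can be used, so $p_1\ge2$ is necessary. No centre lies on a mirror, so $a_0$ and $a_1$ are special.

The lattice is rectangular, so $h=1$. The elements outside $\Gamma_f$ identify $b_0$ and $b_1$ to a point $b$, whose isotropy group is the same as in $\Gamma_f$. By lemma 5(i), the two meridians at $b$ lead to $a_0$ and to $a_1$.

If $p_2=1$, they form one edge. If $p_2=2$, they have different colours at $b$. In both cases they form a wide cycle with the core edge. If $p_2\ge3$, they have the same colour at $b$, and there is no proper cycle.

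*Type p4g with mirrors parallel to the axes.* Now $\Gamma_0$ has type cmm, and its centres off the mirrors are the fourfold centres of $G$. The midpoints of their meridians are vertices with cyclic isotropy, so they are not corners. Hence $a_1$ and $b_1$ lie on no proper cycle, and no core edge can be used.

*Type p4m.* Put the origin $c$ at a fourfold centre. The midpoint of its meridian is a corner of type $D_{2d}$. The lattice is generated by $\frac1p\mathbb Z^2$, possibly together with $(1,1)/(2p)$. The next centre on the ray $x=y>0$ is accordingly $c'=(1,1)/(2p)$ or $c'=(1,1)/(4p)$. It gives a corner, and $f_1(c')\ne f_1(c)$. It is inequivalent to $c$, because the $G$-orbit of $c$ is $\Lambda$.

If $p\ge2$, we obtain a wide quadrilateral. Its sides are the diagonal segment $cc'$, the half-meridians from $c$ and $c'$ to $K_1$, and the core edge.

If $p=1$, then $\Gamma$ is generated by
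$$(z_1,z_2)\mapsto(\bar z_1,z_2),\qquad (z_1,z_2)\mapsto(z_2,z_1),\tag3$$
possibly together with $-\mathrm{Id}$. These groups also preserve the planes $\mathbb R^2$ and $i\mathbb R^2$. For this pair, the second generator reverses both cores, and all reflections fix $\mathbb R^2$. So the type is parallel pmg, with $(p_1,p_2)=(2,1)$ or $(2,2)$. Both groups admit pseudo-simple cycles by the case pmg. **QED**

## 5 Examples: comparison with the earlier list

Numbers of theorems and conditions in [2] refer to its arXiv version.

**Groups that were omitted.** The group generated by (3) has order eight. It fixes $(1,1)$ and acts on the orthogonal complement as $D_{2d}$. The planes $\mathbb R^2$ and $\{z_1=z_2\}$ meet in the fixed line and contain no other axis. They carry a pseudo-simple cycle that runs from $(1,1)$ to $(-1,-1)$ in one plane and returns in the other.

This group has $|\Gamma^+|=4$, whereas all rotation subgroups in [2, theorem 2] have order at least six. The example also violates the necessary condition C5 of [2]. It contradicts the step in that paper by which $\Gamma^+$ inherits pseudo-simple cycles from $\Gamma$: for $\Gamma^+$, the cycle is simple.

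The groups of type p4m with $p\ge3$ give infinitely many further omissions. Their rotation subgroups are irreducible, while those in [2, theorem 2] preserve a plane.

**Groups that must be removed.** Theorem 1 of [2] includes $(\mathbb D_{3K}\vert\mathbb Z_{2K};\mathbb O\vert\mathbb V)$ for every $K$. When $3\mid K$, step [i] shows that every rotation about a plane in this group has order two. So the group has no special corner at all.

Having a special corner is not sufficient either. Consider the group $(\mathbb D_3\vert\mathbb Z_2;\mathbb D_3\vert\mathbb Z_2)_1$ of order twelve, which is also listed in [2]. It is generated by
$$(z_1,z_2)\mapsto(-z_1,e^{i\pi/3}z_2),\qquad (z_1,z_2)\mapsto(\bar z_1,\bar z_2).$$
It has type p2 with $(p_1,p_2,h)=(3,1,2)$. Its graph is a single edge with a loop at each end, and there is no proper cycle.

Only this last example uses the fact that (H2) is imposed on the whole group orbit.

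## 6 Robust cycles of arbitrary type in $\mathbb R^4$

We now drop (H1) and (H2). The spaces $P_j$ may have any dimensions, and the cycle may pass through the origin.

**Theorem 5.** A finite group $\Gamma\subset O(4)$ admits robust heteroclinic cycles if and only if, for some $x\neq0$, the group $\Gamma_x$ acts on $x^\perp$ as one of
$$C_{2v},\quad C_{kh},\quad D_k,\quad D_{kh},\quad D_{kd}\qquad(k\ge2).\tag4$$
In that case it admits a robust cycle with two equilibria.

**Proof:** *Sufficiency.* Put $\Delta=\Gamma_x$. There are distinct isotypic components $U,U'\subset x^\perp$, and nonzero vectors $u\in U$ and $u'\in U'$, such that
$$\operatorname{Fix}\Delta_u\perp U',\qquad \operatorname{Fix}\Delta_{u'}\perp U .$$
For $C_{2v}$, take the normals of the two mirrors. For $C_{kh}$, take the rotation axis and a vector in the mirror. At a corner, take two edge directions of different colours.

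Put $\xi_1=(1-\epsilon)x$ and $\xi_2=(1+\epsilon)x$. Let $A_1$ be $+\mathrm{Id}$ on $U$ and $-\mathrm{Id}$ on $U^\perp$, and define $A_2$ likewise from $U'$. Join $\xi_1$ to $\xi_2$ by a small arc in the half-plane $\mathbb Rx+\mathbb R_{>0}u$, with end segments parallel to $u$. Return in the same way in $\mathbb Rx+\mathbb R_{>0}u'$.

For small $\epsilon$, only elements of $\Delta$ can map these arcs close to $x$. Images of the two open half-planes under $\Delta$ are disjoint or agree pointwise. So lemma 6 applies.

*Necessity.* Suppose no group in (4) occurs, but a robust cycle exists. We may enlarge $\Sigma_j$ to the isotropy group of the points of $\kappa_j$. Let $U_j$ be the unstable subspace at $\xi_j$. It is $\Delta_j$-invariant. It contains a nonzero vector fixed by $\Sigma_j$, and none fixed by $\Sigma_{j-1}$. We claim that
$$\xi_j\ne0\quad\Longrightarrow\quad\Sigma_j\subsetneq\Sigma_{j-1}.\tag5$$

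This is clear if $\Sigma_{j-1}=\Delta_j$. Otherwise $\Sigma_{j-1}$ fixes a nonzero vector in $E=(\operatorname{Fix}\Delta_j)^\perp$. Now $U_j$ is a nonzero invariant subspace of $E$ without such a vector. So $E$ has at least two isotypic components.

The finite subgroups of $O(3)$ outside (4) are $C_k$, $C_s$, $C_{kv}$ with $k\ge3$, $S_{2k}$, and the seven irreducible groups. Among these, $E$ has two components only for $S_{2k}$ with $k\ge2$. The proper isotropy subgroups of that group are $C_k$ and the trivial group. Hence $\Sigma_{j-1}=C_k$, the space $U_j$ is the plane of rotation, and $\Sigma_j$ is trivial. This proves (5).

By (5), the cycle must pass through the origin. Take a connection $\kappa_i$ leaving the origin, and let $\kappa_{i'}$ be the first connection from then on that arrives there. By (5), $\Sigma_{i'}\subset\Sigma_i$. The origin is a sink in $\operatorname{Fix}\Sigma_{i'}$, and this space contains $\kappa_i$. This is a contradiction. **QED**

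**Remark.** For $\Gamma\subset SO(4)$, the condition says that some axis has dihedral isotropy $D_k$ with $k\geq2$. The five irreducible reflection groups of rank four have points with isotropy $C_{2v}$. They therefore admit robust cycles, although by theorem 2 they admit no simple or pseudo-simple ones.

## 7 Conclusion

In every dimension, the existence of pseudo-simple cycles is decided by a finite coloured graph. This closes the gap between the necessary and the sufficient conditions of [2]. The criterion yields the admissible reflection groups in all dimensions, and a corrected complete list in $O(4)$. Theorem 5 answers, at the level of groups, the question in [2] about general robust cycles in $\mathbb R^4$.

We have not tabulated the admissible subgroups of $O(5)$, although theorem 1 reduces the question for each of them to a finite check. Nor have we enumerated the individual cycles covered by theorem 5, or studied the stability of the new pseudo-simple cycles.

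## References

1. P. Ashwin and J. Montaldi, Group theoretic conditions for existence of robust relative homoclinic trajectories, *Math. Proc. Cambridge Philos. Soc.* 133 (2002); arXiv:math/0201288.
2. P. Chossat, A. Lohse and O. Podvigina, Pseudo-simple heteroclinic cycles in $\mathbb R^4$, *Physica D* 372 (2018); arXiv:1702.08731.
3. J. H. Conway and D. A. Smith, *On Quaternions and Octonions*, A K Peters, 2003.
4. W. D. Dunbar, Geometric orbifolds, *Rev. Mat. Univ. Complut. Madrid* 1 (1988).
5. P. Du Val, *Homographies, Quaternions and Rotations*, Oxford University Press, 1964.
6. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
7. M. Krupa and I. Melbourne, Asymptotic stability of heteroclinic cycles in systems with symmetry, *Ergodic Theory Dynam. Systems* 15 (1995).
8. M. Krupa and I. Melbourne, Asymptotic stability of heteroclinic cycles in systems with symmetry. II, *Proc. Roy. Soc. Edinburgh Sect. A* 134 (2004).
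9. M. Mecchia and A. Seppi, Fibered spherical 3-orbifolds, arXiv:1307.0641.
10. O. Podvigina, Classification and stability of simple homoclinic cycles in $\mathbb R^5$, *Nonlinearity* 26 (2013); arXiv:1207.6609.
11. O. Podvigina and P. Chossat, Simple heteroclinic cycles in $\mathbb R^4$, *Nonlinearity* 28 (2015); arXiv:1310.0298.
12. O. Podvigina and A. Lohse, Simple heteroclinic networks in $\mathbb R^4$, *Nonlinearity* 32 (2019); arXiv:1802.05232.
13. L. Rastanawi and G. Rote, Towards a geometric understanding of the 4-dimensional point groups, arXiv:2205.04965.
14. N. Sottocornola, Robust homoclinic cycles in $\mathbb R^4$, *Nonlinearity* 16 (2003).
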